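\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Witt}{\Omega^{K\text{-Witt}}}

\title{The Euler Characteristic Modulo $2$\\ of\\ Oriented Witt Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Lay summary}

A manifold is a space which looks flat near each of its points. The solution sets of polynomial equations may also have pinches and creases, called singularities. Witt spaces are singular spaces which keep the most useful symmetry of manifolds, Poincar\'e duality.

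A basic question about any class of spaces is which of them are boundaries. For oriented Witt spaces, with all counting done modulo $2$, the answer was known except in dimensions $6,10,14,\dots$. There it depends on whether a certain whole number, the Euler characteristic, can be odd. For oriented manifolds of these dimensions it is always even. We show that for singular spaces it can be odd, and this completes the answer.

\chapter*{Abstract}

We finish the computation of the oriented bordism groups of Witt spaces over a field $K$ of characteristic $2$. Friedman determined these groups except in dimensions $4k+2\geq 6$, where he showed that each is $0$ or $\zz_2$ and left the choice open. There are three Parts.

Part One is algebraic. Using Rovi's Wu sublagrangian we show that $g\mapsto \rk(1-g)\bmod 2$ is a homomorphism on the isometries of a nonsingular form over $\zz_2$ with a $\zz_4$-valued enhancement. We also show how this fails without the enhancement.

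In Part Two we express the intersection homology Euler characteristic $I\chi$ of a singular fibration over a surface in terms of these ranks. Coefficients are in $\zz_2$.

In Part Three we deduce that $I\chi$ is even whenever the Pontryagin square descends to the intersection homology of the fibre, and we prove a converse for simply connected $4$-dimensional fibres. This gives the main result.

\medskip
\noindent\textbf{Theorem \ref{main}} \emph{For every field $K$ of characteristic $2$ and every $k\geq1$,}
\[
\Witt_{4k+2}\cong\zz_2 .
\]

Finally we find an algebraic generator.

\medskip
\noindent\textbf{Theorem \ref{cubic}} \emph{The cubic threefold $xyz=w^2t$ in $\CP^4$ has $I\chi=3$, and generates $\Witt_6$.}

\setcounter{chapter}{-1}
\chapter{Introduction}

\section*{Overview}
The main results depend on each other as follows.
\[
\begin{array}{ccc}
\text{Wu sublagrangian (\ref{hom})} & & \text{Transvections (\ref{odd}, \ref{lattice})}\\
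\searrow & & \swarrow\\
& \text{Formula for $I\chi$ (\ref{formula})} & \\
\swarrow & & \searrow\\
\text{$I\chi$ is even (\ref{even})} & & \text{$I\chi$ can be odd (\ref{converse}, \ref{main})}
\end{array}
\]

\section{Witt bordism: an introduction}

Let $K$ be a field. A $K$-Witt space is a pseudomanifold which satisfies a local condition ensuring Poincar\'e duality for middle perversity intersection homology over $K$. Every complex projective variety is one. We write $\Witt_n$ for the bordism group of closed $n$-dimensional $K$-Witt spaces which are oriented over $\zz$.

Siegel \cite{Siegel} introduced these groups for $K=\mathbb Q$ and identified them, in positive dimensions divisible by $4$, with the Witt group of $\mathbb Q$. Pardon \cite{Pardon} proved an integral analogue. Goresky \cite{Goresky} constructed Steenrod squares in intersection homology and computed the unoriented groups for $K=\zz_2$. Goresky and Pardon \cite{GP} used these operations to study orientable Witt spaces and several related classes of singular spaces.

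Friedman \cite{F09} treated arbitrary fields. The characteristic $2$ case of that computation needed a correction, and in \cite{F13} he determined all the groups except those in dimensions $4k+2\geq6$.

\begin{problem}[\cite{F13}]
Let $K$ have characteristic $2$. Is $\Witt_{4k+2}=0$ for all $k$? If not, from which $k$ onwards is it $\zz_2$?
\end{problem}

We know of no later progress on this problem. The issue is whether a closed oriented Witt space of dimension $4k+2$ can have odd-dimensional middle intersection homology over $\zz_2$. For an oriented manifold this is impossible, for two reasons. The Euler characteristic does not depend on the field, and the rational intersection form is skew. Alternatively, $x^2=Sq^1Sq^{2k}x=0$ for every middle-dimensional class $x$ modulo $2$. These arguments suggest that the groups vanish. In fact they are nonzero from the first undecided dimension onwards.

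\medskip
\noindent\textbf{Theorem \ref{main}} \emph{For every field $K$ of characteristic $2$,}
\[
\Witt_n\cong
\begin{cases}
\zz & \text{if } n=0,\\
\zz_2 & \text{if $n\geq4$ is even},\\
0 & \text{otherwise}.
\end{cases}
\]

The new assertion is the nonvanishing for $n=4k+2\geq6$. The other groups, and the upper bound in these dimensions, are taken from \cite{F13}.

Our vanishing result, Theorem \ref{even}, uses a construction from Rovi's thesis on the signature modulo $8$ of fibre bundles \cite{Rovi}. Rovi takes the $\zz_4$-valued Pontryagin square and passes to the subquotient $\langle v\rangle^\perp/\langle v\rangle$ defined by the Wu class $v$. There it becomes an ordinary $\zz_2$-valued quadratic form, whose Arf invariant detects the non-multiplicativity of the signature modulo $8$.

We apply this construction to the \emph{fibre}, equivariantly for the monodromy, and use the Dickson invariant of the resulting form in place of its Arf invariant. This forces the Euler characteristic of the total space to be even. For a singular fibre, however, the Pontryagin square need not be well defined on intersection homology. For the capped fibrations of Definition \ref{capped} this turns out to be the only obstruction, in the following sense.

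\medskip
\noindent\textbf{Theorem \ref{converse}} \emph{Let $N$ be a compact simply connected oriented smooth $4$-manifold with nonempty boundary. Some capped fibration with regular fibre $N\#a\CP^2\#b\overline{\CP}{}^2$, for some $a,b\geq0$, has odd $I\chi$ if and only if the Pontryagin square of $N$ does not descend to $IH_2(N\cup c\partial N;\zz_2)$.}

\medskip
Some ingredients are classical. Computing an invariant of a bundle over a pair of pants goes back to Meyer \cite{Meyer}. The description of the Dickson invariant by ranks is in Dye \cite{Dye}. Its failure to be a homomorphism when no quadratic form is preserved is also known, and plays a part in Morgan's work on Selmer ranks \cite{Morgan}. Stalk computations of the kind in Section \ref{cubic-section} are familiar in modular representation theory \cite{JMW}.

\section{Chapter outline}

\subsubsection*{Part I}
Chapter \ref{background} states the results that we quote. Chapter \ref{algebra} proves the algebraic analogues of the geometric theorems.

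\subsubsection*{Part II}
Chapter \ref{model} defines capped fibrations and computes their Euler characteristic from the monodromy.

\subsubsection*{Part III}
Chapter \ref{bordism} combines the first two Parts to solve the problem. Chapter \ref{examples} gives two further generators of $\Witt_6$. One has contractible regular part, and the other is a cubic threefold.

\part{The Dickson invariant and the Wu sublagrangian}

\chapter*{Introduction to Part I}
After fixing the background, we study the parity of $\rk(1-g)$ for an isometry $g$ of a symmetric form over $\zz_2$. We need to know when this parity is additive in $g$.

\chapter{Background}\label{background}

\section{Witt spaces}

Our pseudomanifolds are stratified, piecewise linear, and have no strata of codimension one. An orientation is a $\zz$-orientation of the top stratum. The cone on $L$ is denoted by $cL$. We write $IH_*$ for intersection homology of lower middle perversity, with coefficients in $\zz_2$ unless others are shown, and we put
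\[
I\chi(X)=\sum_i(-1)^i\dim IH_i(X).
\]

\begin{definition}
A pseudomanifold is a \textbf{$K$-Witt space} if $IH_j(L;K)=0$ for the link $L^{2j}$ of every stratum of odd codimension $2j+1$.
\end{definition}

If $K$ has characteristic $2$ then $IH_*(X;K)=IH_*(X)\otimes K$, so the $K$-Witt spaces are the $\zz_2$-Witt spaces. All the spaces that we construct have strata of even codimension only, so the condition holds for them automatically.

The following properties are standard. See \cite{GM1,GM2,Siegel}, and \cite{Fbook} for general coefficients.

\begin{proposition}\label{IH}
\begin{itemize}
\item[(i)] Intersection homology is natural for stratum-preserving homeomorphisms and has Mayer--Vietoris sequences. For a manifold $M$ we have $IH_*(M)=H_*(M;\zz_2)$ and $IH_*(X\times M)=IH_*(X)\otimes H_*(M;\zz_2)$.
\item[(ii)] If $L$ is closed of dimension $2j+1$, then $IH_i(cL)=IH_i(L)$ for $i\leq j$, and $IH_i(cL)=0$ for $i>j$.
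\item[(iii)] If $N$ is a compact $2m$-manifold with nonempty boundary and $m\geq2$, there is a natural isomorphism
\[
IH_m(N\cup c\partial N)\cong\operatorname{im}\bigl(H_m(N;\zz_2)\to H_m(N,\partial N;\zz_2)\bigr).
\]
\item[(iv)] A closed $\zz_2$-Witt space $X^{2m}$ has nonsingular intersection pairings $IH_i(X)\times IH_{2m-i}(X)\to\zz_2$. In particular
\[
I\chi(X)\equiv\dim IH_m(X)\pmod 2.
\]
If $X$ bounds a $\zz_2$-Witt space $W$, then the kernel of $IH_m(X)\to IH_m(W)$ is a lagrangian, so $I\chi(X)$ is even.
\end{itemize}
\end{proposition}

Thus in characteristic $2$ there is a homomorphism $I\chi:\Witt_{2m}\to\zz_2$.

\begin{theorem}[Friedman \cite{F13}]\label{friedman}
Let $K$ have characteristic $2$. Then $\Witt_0=\zz$, $\Witt_2=0$, and $\Witt_n=0$ for odd $n$. For $k\geq1$ the group $\Witt_{4k}$ is $\zz_2$, and the group $\Witt_{4k+2}$ is either $0$ or $\zz_2$.
\end{theorem}

\section{Quadratic enhancements and Pontryagin squares}

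We use the enhancements of Brown \cite{Brown}, allowing the form to be singular.

\begin{definition}
An \textbf{enhanced form} $(U,\lambda,q)$ consists of a finite-dimensional $\zz_2$-vector space $U$, a symmetric bilinear form $\lambda$ on $U$, and a function $q:U\to\zz_4$ such that
\[
q(x+y)=q(x)+q(y)+2\lambda(x,y).
\]
Its \textbf{nonsingular quotient} is $V=U/R$, where $R$ is the radical of $\lambda$. We say that $q$ \textbf{descends} if $q(R)=0$.
\end{definition}

Putting $y=x$ shows that $q(x)\equiv\lambda(x,x)\pmod 2$. For $r\in R$ we have $q(x+r)=q(x)+q(r)$, so $q$ descends exactly when it defines a function on $V$. For $\varepsilon=\pm1$ let $P_\varepsilon$ be the one-dimensional enhanced form with $q(1)=\varepsilon$.

\begin{example}\label{integral}
A finitely generated free abelian group $\Lambda$ with a symmetric integral form determines an enhanced form, with $U=\Lambda/2\Lambda$ and $q(x)=x\cdot x\bmod4$.
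\end{example}

\begin{example}\label{pontryagin}
Let $N$ be a compact oriented $4k$-manifold with nonempty boundary. The Pontryagin square defines an enhancement
\[
q(x)=\langle\mathcal P_2(x),[N]\rangle\in\zz_4
\]
of the intersection form on $U=H^{2k}(N,\partial N;\zz_2)=H_{2k}(N;\zz_2)$. It is preserved by orientation-preserving homeomorphisms. On the reduction of an integral class it is the self-intersection number modulo $4$.

By duality the radical is the kernel of $U\to H_{2k}(N,\partial N;\zz_2)$. So by Proposition \ref{IH}(iii) the nonsingular quotient is
\[
V=IH_{2k}(N\cup c\partial N).
\]
\end{example}

\chapter{The Dickson invariant in algebra}\label{algebra}

For an automorphism $g$ of a finite-dimensional $\zz_2$-vector space we put
\[
d(g)=\rk(1-g)\bmod 2\ \in\zz_2 .
\]
Note that $d(g^{-1})=d(g)$.

\section{$\zz_2$-enhancements}

The next result is classical \cite{Dye}. We include a proof, which uses the three lagrangians of Wall \cite{Wall} as in \cite[Section 7.2]{Rovi}.

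\begin{lemma}\label{dickson}
Let $h:W\to\zz_2$ be a quadratic form whose polar form is nonsingular. Then $d$ is a homomorphism on the isometry group of $(W,h)$.
\end{lemma}

\begin{proof}
Let $n=\dim W$. Give $W\oplus W$ the quadratic form $H=h\oplus h$, with polar form $\mu$. For isometries $g,g'$ let $A,B,C$ be the graphs of $1,g^{-1},g'$. Each is its own annihilator, and $H$ vanishes on each. Put $i=\dim(A\cap B\cap C)$ and
\[
T=\{(a,b,c)\in A\times B\times C\mid a+b+c=0\}.
\]
Since $A+B+C$ is the annihilator of $A\cap B\cap C$, we have $\dim T=3n-(2n-i)=n+i$.

The bilinear form $((a,b,c),(a',b',c'))\mapsto\mu(a,b')$ on $T$ is alternating, because $\mu(a,b)=H(a+b)=H(c)=0$. A triple $(a,b,c)$ is in its radical if and only if
\[
a\in\bigl(B\cap(A+C)\bigr)^\perp=B+(A\cap C),
\]
that is, if and only if $a\in(A\cap B)+(A\cap C)$. So the radical is the image of
\[
(A\cap B)\oplus(B\cap C)\oplus(C\cap A)\to T;\qquad (x,y,z)\mapsto(x+z,\,x+y,\,y+z).
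\]
The kernel of this map has dimension $i$. An alternating form has even rank, and therefore
\[
\dim(A\cap B)+\dim(B\cap C)+\dim(C\cap A)\equiv n\pmod2 .
\]
The three terms are $n-\rk(1-g)$, $n-\rk(1-gg')$ and $n-\rk(1-g')$. Hence $d(gg')=d(g)+d(g')$.
\end{proof}

\section{$\zz_4$-enhancements and the Wu sublagrangian}

We now carry out the construction of \cite[Section 2.4]{Rovi} equivariantly.

\begin{proposition}\label{hom}
Let $(V,\lambda,q)$ be a nonsingular enhanced form. Then $d$ is a homomorphism on the isometry group of $(V,\lambda,q)$.
\end{proposition}

\begin{proof}
Let $v\in V$ be the Wu class, defined by $\lambda(x,x)=\lambda(x,v)$ for all $x$. Every isometry fixes $v$. Adding a summand $P_1$, on which the isometries act trivially, does not change $d$ and adds $1$ to $q(v)$. So we may assume that $q(v)\in\{0,2\}$.

Choose $\varepsilon=\pm1$ with $q(v)+1+\varepsilon=0\in\zz_4$, and put
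\[
(V^+,\lambda^+,q^+)=(V,\lambda,q)\oplus P_1\oplus P_\varepsilon .
\]
Its Wu class is $v^+=(v,1,1)$, and $q^+(v^+)=0$. Thus $L=\langle v^+\rangle$ is a sublagrangian, the \textbf{Wu sublagrangian}, with
\[
L^\perp=\{(x,a,b)\mid\lambda(x,v)+a+b=0\}.
\]
On $L^\perp$ the function $q^+$ takes even values and is constant on cosets of $L$. So $h=q^+/2$ is a $\zz_2$-valued quadratic form on $W=L^\perp/L$. Its polar form is induced by $\lambda^+$ and is nonsingular.

Consider the linear map
\[
\varphi:V\to W;\qquad x\mapsto[(x,\lambda(x,v),0)].
\]
It is injective because the last coordinate of $v^+$ is $1$. It is therefore bijective, as $\dim W=\dim V$. An isometry $g$ of $(V,\lambda,q)$ extends to the isometry $g\oplus1\oplus1$ of $V^+$, which induces an isometry $g_W$ of $(W,h)$. Since $\lambda(gx,v)=\lambda(x,v)$, we have $g_W\varphi=\varphi g$. Hence $d(g)=d(g_W)$, and Lemma \ref{dickson} applies.
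\end{proof}

\section{Enhancements which do not descend}

If $\lambda(a,a)=0$, the \textbf{transvection} $\tau_a(x)=x+\lambda(x,a)a$ is an isometry of $(V,\lambda)$.

\begin{lemma}\label{odd}
Let $s\geq2$ be even, and let $e_1,\dots,e_{2s}$ be orthonormal vectors in a symmetric form $(V,\lambda)$ over $\zz_2$. Put
\[
p_j=e_{2j-1}+e_{2j},\qquad u=p_1+\dots+p_s,\qquad g=\tau_{p_1}\cdots\tau_{p_s},\qquad g'=\tau_u .
\]
Then $1-g$, $1-g'$ and $1-gg'$ have ranks $s$, $1$ and $s$. In particular
\[
d(g)+d(g')+d(gg')=1\in\zz_2 .
\]
\end{lemma}

\begin{proof}
The $p_j$ are linearly independent, and $\lambda(p_i,p_j)=0$ for all $i,j$. For $x\in V$ put $c_j=\lambda(x,p_j)$ and $c=\sum_jc_j$. Every vector $(c_j)\in\zz_2^s$ occurs, and
\[
(1-g)x=\sum_jc_jp_j,\qquad(1-g')x=cu,\qquad(1-gg')x=\sum_j(c_j+c)p_j .
\]
Since $s$ is even, the linear map $(c_j)\mapsto(c_j+c)$ preserves $c$. It is therefore an involution, and so a bijection. The three ranks follow.
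\end{proof}

For an integral form $\Lambda$ we write $\Lambda_{a,b}=\Lambda\oplus a\langle1\rangle\oplus b\langle-1\rangle$. Its isometries act on the nonsingular quotient $V$ of the enhanced form in Example \ref{integral}, and we compute $d$ on $V$.

\begin{theorem}\label{lattice}
The enhancement of $\Lambda$ descends if and only if $d$ is a homomorphism on the isometry group of $\Lambda_{a,b}$ for all $a,b\geq0$.
\end{theorem}

\begin{proof}
Adding $\langle\pm1\rangle$ does not change the radical modulo $2$. So if the enhancement of $\Lambda$ descends then so does that of $\Lambda_{a,b}$, and Proposition \ref{hom} applies.

Suppose that it does not descend. Then there is $e\in\Lambda$ with
\[
e\cdot\Lambda\subseteq2\zz,\qquad e\cdot e\equiv2\pmod4 .
\]
The integer $(2-e\cdot e)/2$ is even. So there are an even number $s\geq2$ and signs $\varepsilon_1,\dots,\varepsilon_s$ such that
\[
e\cdot e+2(\varepsilon_1+\dots+\varepsilon_s)=2 .
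\]
Adjoin to $\Lambda$ orthogonal basis vectors $e_1,\dots,e_{2s}$, where $e_{2j-1}$ and $e_{2j}$ both have square $\varepsilon_j$. The vectors
\begin{equation}\label{roots}
p_j=e_{2j-1}+e_{2j},\qquad\alpha=e+p_1+\dots+p_s
\end{equation}
have squares $2\varepsilon_j$ and $2$, so the reflections in them are integral isometries. Since $e$ maps to $0$ in $V$, these reflections induce $\tau_{p_j}$ and $\tau_u$ on $V$. By Lemma \ref{odd}, $d$ is not a homomorphism.
\end{proof}

\part{The Euler characteristic of a singular fibration}

\chapter*{Introduction to Part II}
We construct closed Witt spaces from bundles over surfaces with boundary. The monodromy around a boundary circle may be arbitrary, because the cone on an odd-dimensional Witt space is again a Witt space.

\chapter{The algebraic model for a capped fibration}\label{model}

\section{Capped fibrations}

Let $N$ be a compact oriented PL $4k$-manifold with nonempty boundary, where $k\geq1$, and put $F=N\cup c\partial N$. Every PL homeomorphism of $N$ extends conically to $F$.

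Let $\Sigma$ be a compact connected oriented surface with $r\geq1$ boundary circles, presented as a disc with $1$-handles. Choose an orientation-preserving PL homeomorphism of $N$ for each handle. Gluing the products of $F$ with the disc and with the handles by these homeomorphisms gives a bundle
\[
F\to E\to\Sigma .
\]
The part of $E$ over the $i$-th boundary circle is the mapping torus $T_i$ of a homeomorphism $f_i$ of $F$.

\begin{definition}\label{capped}
The \textbf{capped fibration} with \textbf{regular fibre} $N$ defined by these data is
\[
X=E\cup cT_1\cup\dots\cup cT_r .
\]
\end{definition}

This is a closed oriented pseudomanifold of dimension $4k+2$. The cone points of the fibres form a stratum of codimension $4k$, and the $r$ vertices have codimension $4k+2$. There are no other singular strata, so $X$ is a Witt space over every field.

\section{The Euler characteristic in terms of the monodromy}

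Put $V=IH_{2k}(F)$.

\begin{lemma}\label{cone}
Let $T$ be the mapping torus of a stratum-preserving PL homeomorphism $f$ of $F$, and let $g$ be the induced automorphism of $V$. Then
\[
I\chi(T)=0,\qquad I\chi(cT)=\dim V-\rk(1-g).
\]
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the dimension of the kernel of $1-f_*$ on $IH_j(F)$. It is also the dimension of the cokernel. The Mayer--Vietoris sequence of $T$ gives the Wang sequence
\[
\dots\to IH_j(F)\xrightarrow{1-f_*}IH_j(F)\to IH_j(T)\to IH_{j-1}(F)\xrightarrow{1-f_*}\dots,
\]
so that $\dim IH_j(T)=\kappa_j+\kappa_{j-1}$. The alternating sum over all $j$ is $0$. As $T$ has dimension $4k+1$, Proposition \ref{IH}(ii) gives
\[
I\chi(cT)=\sum_{j=0}^{2k}(-1)^j(\kappa_j+\kappa_{j-1})=\kappa_{2k}.\qedhere
\]
\end{proof}

\begin{theorem}\label{formula}
Let $X$ be a capped fibration, and let $g_i$ be the automorphism of $V$ induced by $f_i$. Then
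\[
I\chi(X)=\chi(\Sigma)\,I\chi(F)+\sum_{i=1}^r\bigl(\dim V-\rk(1-g_i)\bigr)\in\zz .
\]
In particular
\[
I\chi(X)=d(g_1)+\dots+d(g_r)\in\zz_2 .
\]
\end{theorem}

\begin{proof}
Over the disc the bundle has Euler characteristic $I\chi(F)$. By Mayer--Vietoris each handle changes this by $I\chi(F)-2I\chi(F)$. Hence $I\chi(E)=\chi(\Sigma)I\chi(F)$. Applying Mayer--Vietoris again,
\[
I\chi(X)=I\chi(E)+\sum_i\bigl(I\chi(cT_i)-I\chi(T_i)\bigr).
\]
The first formula now follows from Lemma \ref{cone}. Modulo $2$ we have $\chi(\Sigma)\equiv r$, and $I\chi(F)\equiv\dim V$ by Proposition \ref{IH}(iv). The two contributions $r\dim V$ cancel, which gives the second formula.
\end{proof}

\part{Witt bordism in dimension $4k+2$}

\chapter*{Introduction to Part III}
Theorem \ref{formula} turns each result of Chapter \ref{algebra} into a statement about Witt spaces. The additivity of $d$ gives a vanishing theorem, and its failure gives Witt spaces which do not bound.

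\chapter{The parity of the Euler characteristic}\label{bordism}

\section{Notation}

\begin{center}
\begin{tabular}{ll}
\textbf{In algebra} & \textbf{In topology}\\ \hline
enhanced form $(U,\lambda,q)$ & $H_{2k}(N;\zz_2)$ with its Pontryagin square\\
nonsingular quotient $V$ & $IH_{2k}(F)$, where $F=N\cup c\partial N$\\
$\Lambda_{a,b}$ & $N_{a,b}=N\#a\CP^2\#b\overline{\CP}{}^2$, for $k=1$\\
reflection in a vector of square $\pm2$ & Dehn twist along an embedded $2$-sphere\\
$d(g_1)+\dots+d(g_r)$ & $I\chi(X)\bmod2$\\ \hline
\end{tabular}
\end{center}

\section{The Pontryagin square as the obstruction}

\begin{theorem}\label{even}
If the Pontryagin square of $N^{4k}$ descends, then every capped fibration with regular fibre $N$ has even $I\chi$.
\end{theorem}

\begin{proof}
By Example \ref{pontryagin}, $\pi_1(\Sigma)$ acts on $V$ by isometries of a nonsingular enhanced form. By Proposition \ref{hom}, composing this action with $d$ gives a homomorphism $H_1(\Sigma;\zz)\to\zz_2$. The boundary circles have sum $0$ in $H_1(\Sigma;\zz)$, so $\sum_id(g_i)=0$. Now apply Theorem \ref{formula}.
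\end{proof}

For the converse we need the Picard--Lefschetz diffeomorphism, or Dehn twist; see \cite{Seidel}. Let $S$ be a smoothly embedded $2$-sphere with $S\cdot S=\pm2$ in the interior of an oriented $4$-manifold. Then there is an orientation-preserving diffeomorphism, supported near $S$, which acts on $H_2$ by the reflection
\[
x\mapsto x-2\,\frac{x\cdot S}{S\cdot S}\,S .
\]
The case $+2$ follows from the case $-2$ by reversing the orientation.

\begin{theorem}\label{converse}
Let $N$ be a compact simply connected oriented smooth $4$-manifold with nonempty boundary. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The Pontryagin square of $N$ does not descend.
\item[(ii)] For some $a,b\geq0$ there is a capped fibration $X^6$ with regular fibre $N_{a,b}$ and with $I\chi(X)$ odd.
\end{itemize}
\end{theorem}

\begin{proof}
The group $\Lambda=H_2(N;\zz)$ is free and $H_2(N;\zz_2)=\Lambda/2\Lambda$. So the Pontryagin square is the enhancement of Example \ref{integral}. If it descends then so does that of $N_{a,b}$, and Theorem \ref{even} excludes (ii).

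Now assume (i), and choose $e\in\Lambda$ as in the proof of Theorem \ref{lattice}. Represent $e$ by an immersed sphere with transverse double points. At each double point replace a small ball by a punctured $\CP^2$ or $\overline{\CP}{}^2$, according to the sign of the point. Replace the two sheets by two oppositely oriented lines through the puncture. This removes the double point and does not change the homology class. We may therefore assume that $e$ is represented by an embedded sphere.

Take the connected sum with $2s$ further copies of $\CP^2$ or $\overline{\CP}{}^2$, whose lines represent the vectors $e_1,\dots,e_{2s}$ of that proof. These lines and the sphere representing $e$ are pairwise disjoint. Joining them by tubes, we represent each of the classes $p_j$ and $\alpha$ in \eqref{roots} by an embedded sphere of square $\pm2$.

Let $f$ be the product of the Dehn twists along the spheres $p_j$, and let $f'$ be the Dehn twist along $\alpha$. After choosing a smooth triangulation we replace them by isotopic PL homeomorphisms. They induce on $V$ the isometries $g$ and $g'$ of Lemma \ref{odd}.

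Let $\Sigma$ be a pair of pants, and let $X$ be the capped fibration with boundary monodromies $f$, $f'$ and $(ff')^{-1}$. By Theorem \ref{formula} and Lemma \ref{odd},
\[
I\chi(X)=d(g)+d(g')+d(gg')=1\in\zz_2 .\qedhere
\]
\end{proof}

\begin{example}\label{pants}
Let $N$ be the disc bundle over $S^2$ with Euler number $p$. Then $\Lambda=\langle p\rangle$, and the conditions of Theorem \ref{converse} hold exactly when $p\equiv2\pmod4$.

For $p=-2$ we can take $s=2$ and the regular fibre $N\#4\CP^2$. The fibre $F$ has one singular point, with link $\RP^3$, and $V=\zz_2^4$ with its standard form. The first monodromy is the permutation $(12)(34)$. The second is the transvection in the Wu class $(1,1,1,1)$, which carries the enhancement $4P_1$ to $4P_{-1}$. The three ranks are $2,1,2$, and $I\chi(F)=6$. So
\[
I\chi(X)=-6+(2+3+2)=1 .
\]
\end{example}

\section{The bordism groups}

\begin{theorem}\label{main}
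For every field $K$ of characteristic $2$,
\[
\Witt_n\cong
\begin{cases}
\zz & \text{if } n=0,\\
\zz_2 & \text{if $n\geq4$ is even},\\
0 & \text{otherwise}.
\end{cases}
\]
For even $n\geq4$ the isomorphism is given by $I\chi\bmod2$.
\end{theorem}

\begin{proof}
Let $X^6$ be the space of Example \ref{pants} and let $k\geq1$. Then $X\times\CP^{2k-2}$ is a closed oriented Witt space of dimension $4k+2$. By Proposition \ref{IH}(i),
\[
I\chi(X\times\CP^{2k-2})=2k-1,\qquad I\chi(\CP^{2k})=2k+1 .
\]
So $I\chi:\Witt_n\to\zz_2$ is onto for every even $n\geq4$. By Theorem \ref{friedman} these groups have order at most $2$, and the remaining groups are as stated.
\end{proof}

\begin{remark}
The symmetric $L$-group $L^n(\zz_2)$ is $\zz_2$ for even $n$, detected by the rank, and is $0$ for odd $n$. So the intersection form gives an isomorphism $\Witt_n\cong L^n(\zz_2)$ for every $n\geq3$.
\end{remark}

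\begin{remark}
A nonsingular form of odd rank is not alternating. So although $X^6$ is oriented, there is a class $x\in IH_3(X)$ with $x\cdot x=1$. The Bockstein $H_1(X;\zz_2)\to H_0(X;\zz_2)$ is zero, so squaring cannot factor through it. This rules out extending the argument $x^2=Sq^1Sq^{2k}x=0$ from oriented manifolds to all oriented Witt spaces.
\end{remark}

\chapter{Examples of Witt spaces with odd Euler characteristic}\label{examples}

We give two more generators of $\Witt_6$. As in Example \ref{pants}, each has a singular stratum with link $\RP^3$. The calculations do not use Chapter \ref{algebra}, so they also serve as a check on Theorem \ref{main}.

\section{An example with contractible regular part}

\begin{example}
The Milnor fibration \cite{Milnor} of $z_1^2+z_2^2+z_3^2$ divides $S^5$ into two pieces. One is $\RP^3\times D^2$. The other is the mapping torus of a diffeomorphism of $N$ which is the identity near $\partial N$, where $N$ is the disc bundle over $S^2$ with Euler number $-2$. Put
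\[
Z_0=D^6\cup_{\RP^3\times D^2}\bigl(c\RP^3\times D^2\bigr).
\]
The boundary $T$ of $Z_0$ is a mapping torus with fibre $F=N\cup c\RP^3$. Let $Z=Z_0\cup cT$. Its singular strata have codimensions $4$ and $6$. Its regular part deformation retracts onto $D^6$, so $Z$ is orientable.

The intersection form of $N$ vanishes modulo $2$, so $IH_2(F)=0$. Lemma \ref{cone} gives $I\chi(cT)=I\chi(T)=0$, and Proposition \ref{IH}(ii) gives $I\chi(c\RP^3)=1-1=0$. By Mayer--Vietoris,
\[
I\chi(Z)=\chi(D^6)+I\chi(c\RP^3)-\chi(\RP^3)+I\chi(cT)-I\chi(T)=1 .
\]
Thus even a framing of the regular part does not force $I\chi$ to be even.
\end{example}

\section{A cubic threefold}\label{cubic-section}

\begin{theorem}\label{cubic}
The cubic threefold $Y=\{xyz=w^2t\}\subset\CP^4$ has $I\chi(Y)=3$. Consequently, for every field $K$ of characteristic $2$ and every $k\geq1$, the projective variety $Y\times\CP^{2k-2}$ generates $\Witt_{4k+2}$.
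\end{theorem}

\begin{proof}
The singular set of $Y$ is the locus where $w$ and two of $x,y,z$ vanish. It consists of the three lines joining the coordinate point $p_t$ to the coordinate points $p_x,p_y,p_z$. We stratify $Y$ by these four points, three copies of $\cc^*$, and the regular part. The descriptions below show that the transverse singularity along each $\cc^*$ is $\cc^2/\pm1$, with link $\RP^3$.

The part of $Y$ where $w\neq0$ is $\cc^3$. The part where $w=0$ is the union of three coordinate planes in $\CP^3$, with Euler characteristic $9-6+1=4$. So $\chi(Y)=5$. The singular set has Euler characteristic $4$, and hence the regular part has compactly supported Euler characteristic $\chi_c=1$.

Let $IC$ be the intersection complex over $\zz_2$, normalised to be the constant sheaf in degree $0$ on the regular part. Then $I\chi(Y)$ is the sum, over the strata, of $\chi_c$ times the Euler characteristic of the stalk of $IC$. Since $\chi_c(\cc^*)=0$, and by the symmetry in $x,y,z$,
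\begin{equation}\label{sum}
I\chi(Y)=1+\chi(IC_{p_t})+3\chi(IC_{p_x}).
\end{equation}

Let $p$ be one of the four points. The affine chart centred at $p$ is weighted homogeneous with positive weights, so it is the open cone on the link of $p$. Let $A$ be its regular part, and let $j$ be the inclusion of $A$ in the chart minus $p$. By Deligne's construction \cite{GM2}, the stalk $IC_p$ is the hypercohomology of $\tau_{\leq1}Rj_*\zz_2$ in degrees at most $2$, and is zero in higher degrees. The triangle
\[
\tau_{\leq1}Rj_*\zz_2\to Rj_*\zz_2\to\tau_{\geq2}Rj_*\zz_2
\]
shows that the stalk in degrees $0,1,2$ is
\[
H^0(A;\zz_2),\qquad H^1(A;\zz_2),\qquad
\ker\Bigl(H^2(A;\zz_2)\to\bigoplus H^2(\RP^3;\zz_2)\Bigr).
\]
Here the sum runs over the singular lines through $p$, and the map is restriction to their transverse links.

\medskip
\emph{The point $p_t$.} The chart is $xyz=w^2$. The map $(a,b,c)\mapsto(a^2,b^2,c^2,abc)$ identifies it with $\cc^3/G$, where $G\cong\zz_2^2$ is the group of diagonal sign matrices of determinant $1$. So $A$ is the free quotient by $G$ of the complement of the three axes. The axes have real codimension $4$, so this complement is $2$-connected. Hence $H^i(A;\zz_2)=H^i(BG;\zz_2)$ for $i\leq2$.

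The group $H^2(BG;\zz_2)$ is the space of quadratic forms on $G$. The axes are fixed by the three nonzero elements of $G$, and restriction to a transverse link is evaluation at the corresponding element. A quadratic form which vanishes at all three is zero. So the stalk has dimensions $1,2,0$, and $\chi(IC_{p_t})=-1$.

\medskip
\emph{The point $p_x$.} The chart is $yz=w^2t$, which is singular along $y=z=w=0$. Let $\cc^*$ act on $\cc^4$ with weights $(1,-1,2,-2)$ on the coordinates $(a,b,c,d)$, and put
\[
(y,z,w,t)=(a^2d,\ b^2c,\ ab,\ cd).
\]
The preimage $\widetilde A$ of $A$ is the complement of the three planes
\[
\{a=b=0\},\qquad\{a=c=0\},\qquad\{b=d=0\},
\]
so it is $2$-connected. Where $y\neq0$ or $w\neq0$, each fibre of $\widetilde A\to A$ has $a\neq0$ and contains exactly one point with $a=1$. Where $z\neq0$ the same holds with $b$ in place of $a$. Thus $\widetilde A\to A$ is a principal $\cc^*$-bundle, and $H^i(A;\zz_2)=H^i(\CP^\infty;\zz_2)$ for $i\leq2$.

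The slice $c=d=1$ has stabiliser $\{\pm1\}\subset\cc^*$, and its quotient is the transverse slice $\cc^2/\pm1$. So restriction to the transverse link is the map
\[
H^2(\CP^\infty;\zz_2)\to H^2(\RP^\infty;\zz_2)=H^2(\RP^3;\zz_2),
\]
which is an isomorphism. The stalk has dimensions $1,0,0$, and $\chi(IC_{p_x})=1$.

\medskip
Substituting in \eqref{sum} gives $I\chi(Y)=1-1+3=3$. So $Y\times\CP^{2k-2}$ has odd $I\chi$, and it is a generator by Theorem \ref{main}.
\end{proof}

\begin{remark}
With rational coefficients the two stalks have dimensions $1,0,0$ and $1,0,1$. The same calculation then gives $1+1+6=8$, which is even, as it must be for a skew intersection form.
\end{remark}

\end{document}
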